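# Dynamic Planar Point Location with Constant-Time Local Updates, without Fatness

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how fast a planar point location structure can be updated when the position of the update is already known. Sub-logarithmic updates were known for fat regions. For general subdivisions, and even for one edge flip in a triangulation, the best bound was $O(\log n)$. We show that the update time need not depend on $n$. We first solve the problem for triangulations, and then lift the restrictions on the faces.

With $O(n)$ space and $O(\log n)$ expected query time, we obtain the following expected amortized bounds for arbitrary update sequences.

- In a convex subdivision, with faces of any size and aspect ratio, an update that changes $k$ edge–face incidences takes $O(k)$ time. Splitting a face or merging two takes $O(\log s)$ time, where $s$ is the size of the smaller part (Section 4).
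- In an arbitrary subdivision, such an update takes $O(k\log f)$ time, where $f$ bounds the size of the faces involved (Section 5.1). For structures that use constant-size geometric tests to find the edge above the query point, the factor $\log f$ is optimal once $f\ge\log^2 n$ (Appendix B).
- In any set of non-crossing segments, an update takes time proportional to the number of trapezoids it changes in the trapezoidal map (Section 5.2).

## 1 Introduction

Few geometric search problems have been studied as thoroughly as planar point location. A static subdivision with $n$ edges can be stored in linear space so that the face containing a query point is found in $O(\log n)$ time [14, 22]. Supporting insertions and deletions of edges proved much harder. A long line of work [1, 5, 6, 11] led to the structure of Nekrich [20], which takes $O(\log n)$ time for both queries and updates.

Logarithmic update time is needed if the structure has to discover where a new edge belongs. Often, however, this is already known. An algorithm that flips an edge or repairs a Voronoi diagram holds a pointer to the place it changes. In a sorted list, such *finger updates* take constant time, while searches remain logarithmic [9, 15].

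Löffler, Simons and Strash [16] sought a planar counterpart. They maintain disjoint fat regions with $O(\log n)$ query time, and replace a region by a nearby one of similar size in $O(\log\log n)$ time. They showed that their notion of locality requires fatness. They asked whether another notion would allow non-fat objects, and whether constant update time is possible. Later work treats overlapping intervals on the line [13] and re-examines the underlying quadtrees on the real RAM [3].

Without fatness, we know of no sub-logarithmic update bound with logarithmic queries for arbitrary update sequences. The history graphs of randomized incremental construction [2, 19] need the updates to arrive in random order. The structure of Goodrich and Tamassia [11] inserts a monotone chain of $k$ edges in $O(\log n+k)$ time, but its queries take $O(\log^2 n)$ time.

In this paper we measure locality combinatorially, by how much the subdivision changes. Local updates then take constant time in every convex subdivision. In other subdivisions their cost is governed by the size of the affected faces, and we show that this is unavoidable.

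### 1.1 Problem description

A subdivision has $n$ straight edges that meet only at endpoints. It fills a convex *frame* whose $O(1)$ edges never change. (A domain whose boundary must be subdivided can be padded with $O(1)$ convex faces.) Each edge has two oppositely directed *sides*, and each side belongs to the face on its left. The *size* of a face is its number of sides.

An *update of size $k$* removes and adds $k$ sides in total. Moving a side to another face counts as a removal and an addition. The update comes with the pointers needed to perform it in a doubly connected edge list, and it is promised to produce a valid subdivision. It is *local* if $k=O(1)$. Examples are flipping an edge, inserting a vertex into a triangle or an edge, and moving a vertex of constant degree. Nothing is assumed about lengths, angles or distances.

**Problem 1.1.** *Store a subdivision in $O(n)$ space so as to support:*

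- *queries: given a point $q$, return the side directly above $q$ in the face containing $q$, in $O(\log n)$ time; and*
- *local updates, in time independent of $n$.*

Our expectations are over the coin flips of the data structure, for any fixed sequence of operations. Answers do not depend on the coins, so operations may also be chosen on the basis of earlier answers. Update bounds are amortized: the expected total time is at most the construction bound plus the sum of the stated update bounds. Logarithms are binary.

### 1.2 Applications

**Tracking moving objects.** Moving objects are commonly tracked with a triangulation of the free space or a Voronoi diagram, which is repaired after each move. A repair of size $k$ previously cost $O(k\log n)$ time in the search structure. It now costs $O(k)$, no more than writing the repair down. In particular, exact nearest neighbor queries in $O(\log n)$ expected time can be added, with constant-factor overhead, to any algorithm that maintains a planar Voronoi diagram explicitly.

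**Refinement.** Binary space partitions and line arrangements are built by repeatedly cutting convex faces. We support queries throughout such a process in linear total update time, whatever the order of the cuts (Corollary 4.4).

### 1.3 Solution outline

Constant-time updates in a list are usually obtained by grouping elements into buckets. In the plane, an update can straddle two buckets, and a few flips can create an edge that runs past many of them. We therefore use no buckets.

Instead, we store a random $1/\log n$ fraction of the edges in Nekrich's structure. An update touches the sample so rarely that its expected cost is constant. A query finds the sampled edge above $q$ and walks down to $q$. The walk crosses $O(\log n)$ edges in expectation, however the triangles are shaped.

Sampling followed by walking is familiar from skip lists [21], jump-and-walk [18] and the Delaunay hierarchy [8]. The last two sample vertices, and their analyses rely on Delaunay geometry. Here we sample edges and walk along the ray itself, so the bound holds for every input and every query.

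A large face cannot be crossed in one step. For convex faces, we add a random triangulation that changes by only $O(1)$ diagonals in expectation per local update. For other faces, we sample each edge in proportion to the cost of crossing the face below it.

## 2 Tools

### 2.1 Preliminaries

**Dynamic ray shooting.** We use the following result as a black box. Its update bound is needed only in the amortized sense.

**Theorem 2.1 (Nekrich [20]).** *A set of $n$ segments that meet only at endpoints can be maintained in $O(n)$ space, with insertions and deletions in $O(\log n)$ time, so that the segment directly above a query point is found in $O(\log n)$ time.*

**General position.** We assume that vertices have distinct $x$-coordinates, and that a query point lies on no edge and on no vertical line through a vertex. The usual symbolic perturbation ensures this [2]. We will also displace some points by an infinitesimal $\varepsilon$; see Appendix A. A *curve* is an $x$-monotone chain of at most two segments.

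### 2.2 New Tools

**Sampled ray shooting.** The first tool turns a procedure that crosses one face into a search structure with cheap updates.

**Lemma 2.2.** *Let $E$ be a set of $n$ curves that meet only at endpoints. It contains the frame edges, and otherwise changes by single insertions and deletions. Each other curve $e$ receives a weight $w(e)\ge1$ when it is inserted. Suppose that whenever a query is made:*

- *all weights are $O(\log n)$; and*
- *a procedure $\mathrm{step}(e,x)$ returns the curve directly below $e$ at abscissa $x$ in $O(w(e))$ time, or in $O(\log n)$ time if $e$ is a frame edge.*

*Then $E$ can be stored in $O(n)$ space so that the curve directly above a query point is found in $O(\log n)$ expected time. Construction and all updates take $O(\sum w(e))$ expected time, summed over the initial and inserted curves.*

**Proof:** We work in phases. A phase that starts with $N$ curves ends when their number reaches $N^2$ or drops to $\sqrt N$ or below. Put $\lambda=\lceil\log N\rceil$, so that $\lambda=\Theta(\log n)$ throughout the phase. Give the frame edges weight $\lambda$.

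At the start of a phase we draw a new sample. Each curve that is present then, or is inserted during the phase, joins the sample independently with probability
$$p(e)=\min\{1,\;w(e)/\lambda\}.$$
The segments of the sampled curves are kept in the structure of Theorem 2.1.

To answer a query $q$, we find the sampled curve directly above $q$. We then call step repeatedly until it returns a curve below $q$. Let $e_1,e_2,\dots$ be the curves above $q$, nearest first, and let $J$ be the smallest index of a sampled one. It exists because the frame is sampled. We call step on $e_i$ exactly when $J\ge i$, and by independence
$$\Pr[J=i]=p(e_i)\Pr[J\ge i].$$
Since $w(e_i)/p(e_i)=\max\{\lambda,w(e_i)\}=O(\log n)$, the expected cost of the walk is of order
$$\sum_i w(e_i)\Pr[J\ge i]=\sum_i\frac{w(e_i)}{p(e_i)}\Pr[J=i]=O(\log n).$$

Within one phase, inserting and deleting $e$ costs $O(1+p(e)\lambda)=O(\min\{w(e),\lambda\})$ in expectation. We charge this to $e$ if $e$ was inserted in this phase or the previous one; initial curves count as inserted in the first phase. Every other curve was present at the start of the previous phase, when there were, say, $N'$ curves. There are two cases.

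- If $N=N'^2$, these curves cost $O(\sqrt N\log N)=O(N)$, and the previous phase had $\Omega(N)$ insertions.
- If $N\le\sqrt{N'}$, they cost $O(N\log N)=O(N')$, and the previous phase had $\Omega(N')$ deletions.

The frame edges cost $O(\log N)$ per phase and are covered in the same way. ∎

**Cyclic treaps.** The second tool is a cyclic form of the treaps of Seidel and Aragon [23]. We need it because a change at the end of a linear treap affects a spine of logarithmic length.

Consider cyclic sequences of items with independent, uniformly random priorities. Each item $b$ stores pointers $\ell(b)$ and $r(b)$ to the nearest higher item backward and forward around its cycle. Both are nil for the highest item. For nonempty sequences $P$ and $P'$, a *splice* either joins the cycles $(P)$ and $(P')$ into $(PP')$, or cuts $(PP')$ into $(P)$ and $(P')$.

**Lemma 2.3.** *Given the first and last items of $P$ and $P'$, a splice chosen independently of the priorities takes $O(1+\log s)$ expected time, where $s=\min\{|P|,|P'|\}$.*

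**Proof:** Call an item a *left record* if it is higher than all earlier items of its own sequence ($P$ or $P'$). Define *right records* symmetrically. Let $\mu$ be the lower of the two maxima of $P$ and $P'$.

The pointer $r(b)$ can change only if $b$ is a right record of priority at most $\mu$. Indeed, if $b$ is not a right record, a forward scan from $b$ stops inside its own sequence. If $b$ is higher than $\mu$, the scan passes over the whole of the other sequence.

For a right record $b$ of priority at most $\mu$, the new $r(b)$ is the first left record higher than $b$ in the sequence that now follows, or nil if there is none. The situation for $\ell$ is symmetric. So it suffices to list, from each of the four ends, the records up to $\mu$ and the first record above $\mu$, if any. Merging these sorted lists gives all new pointers.

The left records of a sequence are reached from its first item by $r$-pointers, and the right records from its last item by $\ell$-pointers. We place a cursor at each of the four ends and repeatedly advance the lowest cursor. We stop when the lowest item is held by both cursors of one sequence. An item that is both a left and a right record is the maximum of its sequence. Hence no cursor leaves its sequence, and we stop exactly at $\mu$, having produced the required lists.

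It remains to count records. Let $H_s$ be the $s$th harmonic number. The shorter sequence has $H_s$ records from each end in expectation. In the longer one, a record of priority at most $\mu$ must be lower than the maximum of the shorter one. The $j$th item from an end is a record lower than that maximum with probability $\frac1j\cdot\frac{s}{s+j}$, and
$$\sum_{j\ge1}\frac{s}{j(s+j)}=H_s .$$
The expected total length of the lists is therefore at most $4H_s+2$. ∎

## 3 Triangulations

Triangulations show the main idea in its simplest form. In preparation for Section 4, we allow their edges to be curves.

### 3.1 Definition of the data structure

We keep the doubly connected edge list and store all edges in the structure of Lemma 2.2, with weight 1.

### 3.2 Handling queries

We only have to implement $\mathrm{step}(e,x)$. Consider the triangle below $e$. One of its edges spans its whole $x$-range, and the other two divide that range between them. So exactly one edge of the triangle other than $e$ has $x$ in its range, and we return that edge.

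### 3.3 Handling updates

We first delete the edges that disappear and then insert the new ones, so the stored curves never cross. Lemma 2.2 now gives the following.

**Theorem 3.1.** *A triangulation with $n$ edges can be stored in $O(n)$ space and $O(n)$ expected time so that queries take $O(\log n)$ expected time, and an update of size $k$ takes $O(k)$ expected amortized time.*

## 4 Convex Subdivisions

We now allow convex faces of any size, with angles up to and including $\pi$. Two new difficulties arise.

**Large faces.** Crossing a face of size $f$ takes logarithmic time. If we triangulate it, this time is spent on diagonals, which can be sampled like any other edge. But a local update must then change only $O(1)$ diagonals. The balanced triangulations used in [7, 10] guarantee $O(\log n)$ changes. We use a cyclic treap instead.

**Flat corners.** Where the boundary of a face is straight, diagonals may overlap the boundary and each other. We separate them by bending them slightly.

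### 4.1 Definition of the data structure

We store the sides of each face in a cyclic treap, in counterclockwise order. A side stands for the corner at which it starts. Each side $b$ with $\ell(b)\ne r(b)$ defines a triangle
$$t(b)=(\ell(b),\,b,\,r(b)).$$
These are exactly the triangles obtained by clipping off corners in order of increasing priority, so they form a combinatorial triangulation of the face. Its diagonals are the non-consecutive pairs of the form $\{b,\ell(b)\}$ or $\{b,r(b)\}$. We store each diagonal with its lower item $b$.

A diagonal is *flat* if it lies in the boundary of the face. We draw non-flat diagonals straight. If a flat diagonal has an $x$-range of length $L$, we move its midpoint vertically by $\varepsilon L^2$ into the face.

**Lemma 4.1.** *The edges and diagonals meet only at endpoints and form a triangulation. For two sides $a,c$ of a face, whether they are consecutive, and the shape of the curve joining their corners, depend only on $a$ and $c$.*

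**Proof:** The endpoints of two diagonals never interleave along the boundary. By convexity, only flat diagonals can then cause unwanted contacts. If a corner lies strictly inside a flat diagonal, every diagonal at that corner is contained in the flat one. Hence an edge or diagonal of the face on a different line meets a flat diagonal at most in a common endpoint, at a nonzero angle. An infinitesimal bend preserves this.

Diagonals and edges on the same line have nested or interior-disjoint $x$-ranges. At abscissa $x$, a flat diagonal is displaced by $2\varepsilon L$ times the distance from $x$ to the nearer end of its range. It therefore passes strictly beyond every shorter diagonal or edge nested in it. So the drawing has no crossings, and its faces are the combinatorial triangles.

Finally, $a$ and $c$ are consecutive exactly when one ends where the other starts. Their diagonal is flat exactly when the corner of one lies on the line through the other, and it is then bent to the left of that side. ∎

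We store this triangulation in the structure of Theorem 3.1. The priorities are independent of the coins used there. So we may apply that theorem for fixed priorities and then take expectations.

### 4.2 Handling queries

**Lemma 4.2.** *In a face of size $f$, the expected number of diagonals that separate two given sides is $O(\log f)$.*

**Proof:** A diagonal divides the sides into two runs. Along at least one run, both endpoints of the diagonal are higher than all intermediate corners. If the diagonal separates the given sides, that run contains one of them. A given side lies in $j$ runs of $j$ sides, and each has the stated property with probability $2/(j(j+1))$. The expectation is thus at most $2\sum_{j<f}2/(j+1)=O(\log f)$. ∎

We locate $q$ in the triangulation and walk vertically upward until we reach an edge of the subdivision. Each diagonal we cross separates the two sides of the face that meet the vertical line through $q$. By Lemma 4.2, the walk takes $O(\log f)$ expected time.

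If a canonical name for the face is wanted, we can continue through the triangles to the side that starts at its leftmost vertex. The directions and positions of the sides at the corners of a triangle tell us which way to go, and Lemma 4.2 again bounds the walk.

### 4.3 Handling updates

We first translate the update into splices. Removing a side cuts off a sequence of length one. The sides that remain in a face keep their cyclic order, since in a convex polygon that order is determined by their directions and, for collinear sides, their positions. We can therefore splice in the new sides one at a time, each behind its predecessor, starting anywhere if no old side remains. By Lemma 2.3, an update of size $k$ takes $O(k)$ expected time.

We also support *splitting* a face by a new edge between two of its corners, and the inverse operation of *merging*. Either consists of one splice and two insertions or removals of sides. This takes $O(\log s)$ expected time, where $s$ is the size of the smaller of the two parts. The intermediate cycles need not describe polygons.

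While splicing, we record the old pointers of every side that we touch. Afterwards we compare them with the new ones. The triangle $t(b)$, or a diagonal stored with $b$, can appear or disappear only if $b$ was touched. By Lemma 4.1, all other triangles and diagonals keep their shape. A new triangle finds its three bounding curves in constant time, since each is an edge or is stored with one of its corners.

We thus obtain an update of the triangulation whose size is bounded by the time already spent, and we pass it to Theorem 3.1. The initial treaps are built by inserting the sides one by one.

**Theorem 4.3.** *A convex subdivision with $n$ edges can be stored in $O(n)$ space and $O(n)$ expected time so that queries take $O(\log n)$ expected time. An update of size $k$ takes $O(k)$ expected amortized time. A split or merge takes $O(\log s)$ expected amortized time, where $s$ is the size of the smaller part.*

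The standard argument for repeated list splitting [12] gives a constant bound when faces are never merged.

**Corollary 4.4.** *Any sequence of edge subdivisions and face splits that ends with $n$ edges takes $O(n)$ expected time in total.*

**Proof:** Let $\Phi$ be the sum of the logarithms of the face sizes, so that $0\le\Phi\le2n$. Subdividing an edge does not decrease $\Phi$. A split increases it by at least $\log s-1$, because the larger part has at least half the size of the old face. Hence the terms $\log s$ sum to $O(n)$. ∎

## 5 Non-Convex Subdivisions

We give two bounds for general subdivisions, which may be disconnected. The first depends on the sizes of the faces, and the second on vertical visibility.

### 5.1 Arbitrary faces

For each face $F$, we keep the edges that have $F$ directly above them in a separate structure $D_F$ from Theorem 2.1, turned upside down. To perform $\mathrm{step}(e,x)$, we take the face $F$ below $e$ and shoot downward in $D_F$ from just below $e$. This takes $O(\log|F|)$ time, where $|F|$ is the size of $F$.

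Each face also stores its size $f_F$ at the time of its last *refresh*. An edge with $F$ directly below it gets weight $\lceil\log f_F\rceil$ in Lemma 2.2. We refresh $F$ when it is created, and whenever an update leaves $|F|$ outside the interval $(f_F/2,\,2f_F)$. A refresh resets $f_F$, rebuilds $D_F$, and deletes and reinserts the non-frame edges directly above $F$ with their new weight. Its cost, including the new weights, is $O(|F|\log|F|)$. The hypotheses of Lemma 2.2 then hold at every query.

In an update we process removals before additions. Each changed side causes at most one operation on the structure $D_F$ of its face, and $O(1)$ operations in Lemma 2.2. We charge it $O(\log f)$, where $f$ is the larger of the sizes of that face before and after the update.

These charges also pay for refreshes. Suppose that $F$ is refreshed at size $g$.

- If $F$ is new, its $g$ sides have just been added.
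- If $F$ has grown, consider the updates since it last had size at most $g/2$. They added at least $g/2$ sides, and each left $F$ larger than $g/2$.
- If $F$ has shrunk, the updates since its last refresh removed at least $g$ sides, and each began with $F$ larger than $g$.

In every case, $\Omega(g\log g)$ has been charged since the last refresh.

**Theorem 5.1.** *Any subdivision with $n$ edges can be stored in $O(n)$ space and $O(\sum_F|F|\log|F|)$ expected time so that queries take $O(\log n)$ expected time. An update of size $k$ takes $O(k\log f)$ expected amortized time, where $f$ is the largest size, before or after the update, of a face that gains or loses a side.*

### 5.2 Arbitrary segments

A set of disjoint regions typically leaves one huge face of free space, and then Theorem 5.1 gains nothing. For this setting we use the *trapezoidal map*, obtained by extending a vertical wall up and down from every endpoint until it meets a segment. The top and bottom of a bounding box count as segments.

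Suppose that an update destroys and creates $k$ trapezoids in total. The map itself can be updated in $O(k)$ time [2, 19]. An insertion follows the new segment from the trapezoid in which it starts. A deletion merges the two lists of trapezoids along the segment.

We turn the map into a convex subdivision $\Sigma$. Let $e$ be a segment with $x$-range $[x_L,x_R]$. If a wall ends on $e$ from above at abscissa $x$, we lift its foot by
$$\varepsilon\,(x-x_L)(x_R-x).$$
If there are any such feet, we join them from left to right, starting and ending at the endpoints of $e$. The lifting function is concave, so this chain and $e$ bound a thin convex face. We treat walls that end on $e$ from below symmetrically.

Each trapezoid becomes a convex face with at most six sides, since each of its vertical boundaries consists of at most two walls. The position of a foot depends only on its abscissa and its segment, so an unchanged trapezoid keeps its sides. Apart from the two sides of the updated segment, every side that changes in $\Sigma$ belongs to a destroyed or created trapezoid, or is opposite to such a side. The update of $\Sigma$ therefore has size $O(k)$.

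We store $\Sigma$ by Theorem 4.3, after a further symbolic shear. A query point lies in none of the thin faces, so locating it in $\Sigma$ gives its trapezoid.

**Theorem 5.2.** *A set of $n$ segments that meet only at endpoints can be maintained in $O(n)$ space so that the segment above a query point is found in $O(\log n)$ expected time. Inserting a segment, given the trapezoid in which it starts, or deleting one, given a pointer to it, takes $O(k)$ expected amortized time, where $k$ is the number of trapezoids destroyed and created.*

## 6 Discussion

When the position of an update is known, the size of the whole subdivision no longer determines its cost. A local update takes constant time in a convex subdivision. In general it takes time logarithmic in the size of the affected faces, and Appendix B shows that this is tight when those faces are not too small.

These results do not subsume those of Löffler et al. [16]. Their updates may jump over many smaller regions, and they aim for deterministic worst-case bounds on a pointer machine. Our bounds are expected and amortized, and use the RAM through Theorem 2.1.

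We do not know how to remove the randomness, because an adversary who sees the sample can keep flipping sampled edges. Whether flips can be handled deterministically in constant time, with logarithmic queries, is the main question left open.

Two smaller questions remain. Can large non-convex faces be split and merged in $O(\log f)$ time? And does the lower bound persist in connected subdivisions if a query reports only the face, and not the edge above the point?

## A Model of Computation

We use a RAM with $O(\log n)$-bit words that can store real coordinates and draw a uniform random number in constant time. Coordinates are examined only through the usual geometric tests on a constant number of points, both by our procedures and by the structure of Theorem 2.1. We never round a coordinate.

Each point that we construct is a fixed rational function of $O(1)$ input points and $O(1)$ infinitesimals. Each infinitesimal is taken to be infinitely smaller than those introduced before it. A test then reduces to the sign of the dominant nonzero coefficient of a constant-size polynomial, and takes constant time.

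Lemma 2.2 can use other ray shooting structures, with $\lambda$ set to their update time. For example, Chan and Nekrich [5] achieve $O(\log n(\log\log n)^2)$ query time and $O(\log n\log\log n)$ update time. Their structure gives the update bounds of Theorems 3.1, 4.3 and 5.2 with $O(\log n(\log\log n)^2)$ expected query time.

## B Lower Bounds

We show that the factor $\log f$ in Theorem 5.1 is necessary. Call a structure *test-based* if it learns about coordinates only through tests from a fixed finite collection. Each test has finitely many outcomes and involves at most $c$ points, where $c\ge2$ is a constant. These may be present or past vertices, or the query point. The structure may be randomized, but must always answer correctly.

The proof adapts the trade-off for priority queues of Brodal, Chaudhuri and Radhakrishnan [4]. It uses Ramsey's theorem to reduce tests to comparisons, as in [17].

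**Theorem B.1.** *Let $f\le n$. Suppose that a test-based structure answers every query in expected time at most $Q$, on subdivisions with $\Theta(n)$ edges whose faces are simple polygons of size $O(f)$. Then there are arbitrarily long sequences of local updates on which its expected average update time is at least*
$$\frac{\log(f/Q)-\log(ec)}{2\log(c!)}.$$

**Proof:** Take the face $F=[0,3]\times[0,f+1]$ and surround it with a fixed triangulation of size $\Theta(n)$. For $i=1,\dots,f$, the left boundary of $F$ contains an edge from $(0,i-\frac14)$ to $(0,i+\frac14)$. Inserting *spike $i$ with length $a\in(1,2)$* joins both ends of this edge to a new *tip* $(a,i)$. Inserting or deleting a spike is a local update, and different spikes are disjoint.

The sequence consists of rounds. Let $V$ be the finite set of points that can have appeared before the current round. By Ramsey's theorem, there are numbers $a_1<\dots<a_{3f+2}$ in $(1,2)$ with the following property. Consider any test on points of $V$ and points $(a_j,y)$ with $y\in\{\frac12,1,\dots,f\}$. Its outcome depends on the indices $j$ only through their relative order.

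In the round, we choose a uniformly random permutation $\pi$ and insert each spike $i$ with length $a_{3\pi(i)}$. We then delete the spikes from longest to shortest. Consider the moment during the deletions when $j$ spikes remain. Call a remaining spike *exposed* if its tip has never been in a test together with the tip of a longer spike that still remains. Let $X_j$ be the number of exposed spikes. The longest remaining spike is among them.

We claim that $\mathbb E[X_j]\le cQ$. Imagine a query at $(a_{3j+1},\frac12)$ at this moment. The ray passes all remaining spikes, so the answer is the top side of $F$.

Suppose that, for some outcome of the coins, the query performs no test on the tip of an exposed spike $i$. Repeat the execution with the length of spike $i$ changed to $a_{3j+2}$. It is still shorter than every deleted spike, and still longer than every remaining spike with which it was tested. So all tests have the same outcomes, and the answer is the same. But the ray now hits spike $i$, a contradiction. The query thus performs at least $X_j/c$ tests, which proves the claim.

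Now fix the coins and the earlier rounds, and let $T$ be the number of tests in this round. Consider an observer who is told:

- for each test, the relative order of the lengths of this round's spikes involved in it, which is one of at most $c!$ possibilities; and
- for each deletion, which of the $X_j$ exposed spikes is deleted.

The observer can simulate the structure, always knows which spikes are exposed, and in the end knows $\pi$. This defines a decision tree with $f!$ equally likely leaves. By Kraft's inequality, the logarithms of the degrees along a root-to-leaf path sum to at least $\log f!$ on average. Averaging also over the coins and the earlier rounds gives
$$\mathbb E[T]\log(c!)+\sum_{j=1}^{f}\mathbb E[\log X_j]\;\ge\;\log f!\;\ge\;f\log(f/e).$$
By concavity, $\mathbb E[\log X_j]\le\log(cQ)$. Hence
$$\mathbb E[T]\ge \frac{f\log\bigl(f/(ecQ)\bigr)}{\log(c!)}.$$
Every round has $2f$ updates. Some fixed choice of the permutations attains at least this average, which proves the theorem. ∎

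For $Q=O(\log n)$ and $f\ge\log^2 n$, the bound is $\Omega(\log f)$, matching Theorem 5.1. Taking $f=n$ shows that local updates in general subdivisions need $\Omega(\log n)$ time in this model, even though their position is given. Theorem 4.3 therefore fails without convexity.
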